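\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Km}{Km}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}

\title{Base points and trisecants of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auffarth, Codogni and Salvati Manni described the trisecants of the theta divisor of a Jacobian by means of the Gauss map. We give a short proof of their theorem that quotes neither the classification of the trisecants of the Kummer variety nor Fay's formula. The main step is a criterion, proved by linear algebra, for a linear system of degree $2g-2$ to have a base point.
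\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 3$, with canonical class $K$ and Jacobian $J$. Choose a theta characteristic $\kappa$ and put $\Theta=W_{g-1}-\kappa$. We consider the Kummer map and the Gauss map
$$
\Km\colon J\to\PP^{2^g-1},\qquad \G\colon\Theta^{sm}\to|K| .
$$
A \emph{trisecant} is a line containing three distinct points of $\Km(J)$. It is a \emph{trisecant of the theta divisor} if these points belong to $\Km(\Theta)$.

Let $\B_3\subset|K|$ be the set of canonical divisors $2D+E$, with $D$ and $E$ effective and $\deg E=4$. Let $\B_3^*$ be the union of the two dimensional components of $\B_3$ whose general member has $E$ reduced. For $g\geq4$ both sets lie in the locus of non-reduced canonical divisors, which is the branch locus of $\G$ considered in \cite[Section 3]{ACSM}. Finally, if $K_0=\sum n_iP_i$ is a canonical divisor, with the $P_i$ distinct, the highest multiplicity that a point of $\G^{-1}(K_0)$ can have is
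$$
\mu(K_0)=\prod_i\binom{n_i}{\lfloor n_i/2\rfloor},
$$
see Lemma \ref{lem:mult}. We prove the main theorem of Auffarth, Codogni and Salvati Manni \cite[Theorem 1.1]{ACSM} in the following form.

\begin{theorem}[= Theorems \ref{thm:exist} and \ref{thm:direct}]\label{thm:main}
Let $x,y\in\Theta^{sm}$ be such that $\Km(x)$ and $\Km(y)$ are distinct points of a trisecant. Then $\G(x)=\G(y)$, this divisor belongs to $\B_3^*$, and $x$ and $y$ have the highest multiplicity in their fibre.

Conversely, let $K_0=2D+E\in\B_3$ with $E$ reduced, for instance a general point of any component of $\B_3^*$. Then there is a trisecant $\ell$ of the theta divisor such that every point of $\Theta^{sm}$ mapping to $\ell$ lies in $\G^{-1}(K_0)$, and every point of $\G^{-1}(K_0)$ of highest multiplicity $\mu(K_0)$ maps to $\ell$. Such points exist if and only if $h^0(D)=1$.
\end{theorem}

In the converse, ``highest multiplicity'' means the value $\mu(K_0)$, as it does in the proof of \cite[Theorem 5.2]{ACSM} and in the later generalization \cite[Theorem 3.6]{AR}. The convention matters only when $h^0(D)>1$. Section \ref{sec:rem} shows that it is then necessary: the fibre over a general point of a component of $\B_3^*$ can be non-empty and yet have no point on any trisecant of the theta divisor.

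The proof of the direct statement in \cite{ACSM} rests on the fact that every trisecant is given by Fay's formula, which is quoted there from the literature on the trisecant conjecture, including \cite{W,Kr}. The converse quotes the formula itself \cite{F}, and \cite{AR} assumes from the start that the secants are of Fay--Gunning type. We replace the classification by Proposition \ref{prop:key}, whose proof is a maximal rank argument, and we obtain the required lines directly from Riemann's theorem. No class of curves needs separate treatment. We also supply the step from $\B_3$, where \cite[Theorem 4.1]{ACSM} stops, to $\B_3^*$.

Several ingredients are borrowed. Lemmas \ref{lem:gauss} and \ref{lem:mult}, and the ideas of their proofs, come from \cite[Corollary 2.3 and Proposition 4.7]{ACSM}. The three points of Theorem \ref{thm:exist} are those of \cite[Theorem 3.4]{ACSM}, see also \cite[Section 2]{OPP}. Our proof that they are collinear is a variant of the classical derivation of Fay's formula from Weil's decomposition of $\Theta\cap(\Theta+p-q)$. The statement of Proposition \ref{prop:key} is a form of the converse to that decomposition, and goes back to Weil; for both see \cite{Weil} and \cite[Lecture IV]{M}. What we offer is its proof, in which the use of rank one forms and of the Cauchy--Binet formula is taken from the theory of linear matroid intersection \cite{E,L}.

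Section \ref{sec:prel} fixes the notation. Section \ref{sec:exist} proves the converse, and Section \ref{sec:direct} the direct statement.

\section{Preliminaries about the Kummer and Gauss maps}\label{sec:prel}

We write $C_d$ for the variety of effective divisors of degree $d$, and $\sim$ for linear equivalence. For a class $L$ of degree $g-1$, put $L'=K-L$ and
$$
\Theta_L=\{z\in J: h^0(L+z)>0\},\qquad \Delta_L=\Theta_L+\Theta_{L'}\in|2\Theta| .
$$
By Riemann--Roch, $\Theta_{L'}=-\Theta_L=\{L-F:F\in C_{g-1}\}$. If $A\in C_{g-1}$ and $h^0(A)=1$, then $A'$ also denotes the unique divisor in $|K-A|$.

We use three standard facts. For the first two see \cite[Chapters I, IV and VI]{ACGH}. The third expresses the addition formula for a theta function $\theta$ with divisor $\Theta$, see \cite[Section 2]{Prym}.
\begin{itemize}
\item[(F1)] The map $A\mapsto A-\kappa$ is an isomorphism from $\{A\in C_{g-1}:h^0(A)=1\}$ onto $\Theta^{sm}$, and $\G(A-\kappa)=A+A'$.
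\item[(F2)] (Riemann's theorem.) If $\deg M=g$ and $h^0(M)=1$, the pull-back of $W_{g-1}$ to $C$ under $t\mapsto M-t$ is the unique divisor in $|M|$.
\item[(F3)] There is a linear identification of $\PP^{2^g-1}$ with $|2\Theta|$ under which, for $x=L-\kappa$, the point $\Km(x)$ is the divisor $\Delta_L$ of the even function $\sigma_x(z)=\theta(x+z)\theta(x-z)$.
\end{itemize}
In particular, $\Km(x)=\Km(y)$ if and only if $x=\pm y$.

\begin{lemma}\label{lem:gauss}
Let $x,y\in\Theta$ and $w\in J$ have distinct collinear images under $\Km$. Then $w\in\Theta$. If $x$ and $y$ are singular points of $\Theta$, so is $w$. If they are both smooth points, then $\G(x)=\G(y)$.
\end{lemma}

\begin{proof}
By (F3), $\sigma_w=\alpha\sigma_x+\beta\sigma_y$ with $\alpha\beta\neq0$. Setting $z=0$ gives $\theta(w)=0$. The quadratic terms at $z=0$ then give
$$(d_w\theta)^2=\alpha(d_x\theta)^2+\beta(d_y\theta)^2 .$$
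This proves the second claim. The left side has rank at most one, so $d_x\theta$ and $d_y\theta$ are linearly dependent, which proves the third.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $A\in C_{g-1}$ with $h^0(A)=1$, and let $K_0=A+A'$. The multiplicity of $A-\kappa$ in $\G^{-1}(K_0)$ is at most $\mu(K_0)$. Equality holds if and only if all coefficients of $A-A'$ lie in $\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Write $K_0=\sum n_iP_i$ and $A=\sum l_iP_i$. Since $\G$ is a map with finite fibres between smooth varieties of the same dimension, the multiplicity is the local degree. A general canonical divisor near $K_0$ has $n_i$ distinct points near $P_i$. By (F1), its preimages near $A$ are obtained by choosing $l_i$ of these for each $i$. So the multiplicity is $\prod\binom{n_i}{l_i}$, and $\binom{n}{l}$ is largest exactly when $|l-(n-l)|\leq1$.
\end{proof}

\section{The locus $\B_3$ and existence of trisecants}\label{sec:exist}

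We first give a criterion for a point of $\B_3$ to lie in $\B_3^*$.

\begin{lemma}\label{lem:dim}
Let $K_0=2D+E\in\B_3$, with $E$ reduced and $h^0(D)=1$. Then every component of $\B_3$ through $K_0$ is a component of $\B_3^*$.
\end{lemma}

\begin{proof}
The set $\B_3$ is the image, under a finite map, of
$$
Y=\{(D_0,E_0)\in C_{g-3}\times C_4: 2D_0+E_0\sim K\}.
$$
The only preimage of $K_0$ is $(D,E)$, since $E$ consists of the points of odd multiplicity in $K_0$. Let $Y_0$ be a component of $Y$ through $(D,E)$. Its general point $(D_0,E_0)$ has $E_0$ reduced and $h^0(D_0)=1$, so it is enough to show that $\dim Y_0=2$. As $Y$ is a fibre of a map from a smooth $(g+1)$-fold to a $g$-fold, $\dim Y_0\geq2$.

For the opposite inequality, take an arc $(D_\varepsilon,E_\varepsilon)$ in $Y_0$ through a general point, and a holomorphic family of differentials $\omega_\varepsilon$ with divisors $2D_\varepsilon+E_\varepsilon$. Locally $\omega_\varepsilon=f_\varepsilon^2\eta_\varepsilon$, where $f_\varepsilon$ is an equation of $D_\varepsilon$, so $\partial_\varepsilon\omega_\varepsilon|_{\varepsilon=0}$ vanishes on $D_0$. By generic smoothness, the tangent space to the image of $Y_0$ is therefore contained in $H^0(K-D_0)/\mathbb{C}\omega_0$. This has dimension $h^0(D_0)+1=2$.
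\end{proof}

\begin{theorem}[Existence of trisecants]\label{thm:exist}
Let $K_0=2D+p+q+r+s\in\B_3$, with $p,q,r,s$ distinct. Put
$$
L_1=D+p+s,\qquad L_2=D+p+r,\qquad L_3=D+p+q,
$$
and $x_i=L_i-\kappa\in\Theta$. Then the points $\Km(x_i)$ are distinct and lie on a line $\ell$. Every point of $\Theta^{sm}$ mapping to $\ell$ lies in $\G^{-1}(K_0)$. The points of $\G^{-1}(K_0)$ of multiplicity $\mu(K_0)$ are the smooth points of $\Theta$ among $\pm x_1,\pm x_2,\pm x_3$, and there is at least one if and only if $h^0(D)=1$.
\end{theorem}

\begin{proof}
For $i\neq j$, the class $x_i\pm x_j$ is a difference of two distinct points, so it is non-zero, and the $\Km(x_i)$ are distinct. Since $C$ has at most one $\mathfrak{g}^1_2$, the relations $p+s\sim q+r$ and $p+r\sim q+s$ cannot both hold. Exchanging $r$ and $s$ if necessary, we may assume $L_1\not\sim L_1'$.

Parametrize $\Theta_{L_1'}$ by $(t_1,\dots,t_{g-1})\mapsto L_1-\sum t_i$. Fix general values for all the variables but one, with sum $F\in C_{g-2}$, and take $R_q\in|K-q-F|$ and $R_r\in|K-r-F|$. We have
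\begin{align*}
L_1+L_2&\sim K+p-q, & L_1+L_2'&\sim K+s-r,\\
L_1+L_3&\sim K+p-r, & L_1+L_3'&\sim K+s-q .
\end{align*}
Each of these classes has $h^0=g-1$, and so has $h^0=1$ after subtracting $F$. By (F2), the divisors $\Delta_{L_2}$ and $\Delta_{L_3}$ pull back, in the remaining variable, to
$$(p+R_q)+(s+R_r)\qquad\text{and}\qquad(p+R_r)+(s+R_q).$$
These are equal. Thus $\sigma_{x_2}/\sigma_{x_3}$ is independent of each $t_i$, and is a constant $c$ on $\Theta_{L_1'}$. The function $\sigma_{x_2}-c\,\sigma_{x_3}$ vanishes on $\Theta_{L_1'}$ and is even, so it also vanishes on $\Theta_{L_1}\neq\Theta_{L_1'}$. Hence it is a multiple of $\sigma_{x_1}$, and the three points are collinear.

By (F1), the Gauss map takes the value $K_0$ at each of the points $\pm x_i$ where it is defined. If another point $w\in\Theta^{sm}$ maps to $\ell$, then Lemma \ref{lem:gauss} shows first that $x_1$ or $x_2$ is smooth, and then that $\G(w)=K_0$.

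The divisors $A\leq K_0$ of degree $g-1$ such that $2A-K_0$ has coefficients in $\{-1,0,1\}$ are obtained by adding two of $p,q,r,s$ to $D$. They give the points $\pm x_i$, so the claim on multiplicities follows from Lemma \ref{lem:mult}. If $h^0(D)>1$, all these points are singular. If $h^0(D)=1$, then $h^0(K-D)=3$ and $h^0(K-D-p-q-r-s)=h^0(D)=1$. So two of the four points impose independent conditions on $|K-D|$, and adding them to $D$ gives a divisor with $h^0=1$.
\end{proof}

\section{Base points and the Gauss image of a trisecant}\label{sec:direct}

We now turn to the direct statement.

\begin{theorem}\label{thm:direct}
Let $x,y\in\Theta^{sm}$ be such that $\Km(x)$ and $\Km(y)$ are distinct points of a trisecant. Then there are distinct points $p,q,r,s\in C$ and $D\in C_{g-3}$ such that $x=D+p+s-\kappa$, $y=D+p+r-\kappa$, and
$$
\G(x)=\G(y)=K_0:=2D+p+q+r+s .
$$
The divisor $K_0$ lies in $\B_3^*$, and $x$ and $y$ have multiplicity $\mu(K_0)$, the highest in their fibre.
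\end{theorem}

In particular, $x$ and $y$ are ramification points of $\G$ when $g\geq4$, and their multiplicity is $2^{g-3}$ when $D+p+q+r+s$ is reduced.

Let $N\not\sim K$ be a class of degree $2g-2$, so that $h^0(N)=g-1$, and put
$$
Z(N)=\{F\in C_{g-1}:h^0(N-F)>0\}.
$$
For a point $a\in C$ we have
\begin{equation}\label{eq:base}
\begin{aligned}
a\text{ is a base point of }|N|&\iff N\sim K+a-b\ \text{ for some } b\in C\\
&\iff a+C_{g-2}\subset Z(N),
\end{aligned}
\end{equation}
because each of the three conditions says that $h^0(N-a)=g-1$.

\begin{proposition}\label{prop:key}
Let $N,N_1,N_2$ be non-canonical classes of degree $2g-2$, with $N\not\sim N_1$ and $N\not\sim N_2$. If $Z(N)\subset Z(N_1)\cup Z(N_2)$, then $|N|$ has a base point.
\end{proposition}

\begin{proof}
Suppose that $|N|$ is base point free. Consider the pairs $(H,\lambda)$, where $H\in|N|$ and $\lambda$ is a linear form on $H^0(\mathcal{O}_H(N_1+N_2))$. They form a vector bundle over $|N|$, and each of them defines a bilinear form
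$$
\beta\colon H^0(N_1)\times H^0(N_2)\to\mathbb{C},\qquad \beta(u,v)=\lambda(uv|_H).
$$
Let $U$ be the open set of pairs where $H$ is reduced and $\beta$ has the largest rank that occurs. It is non-empty by Bertini's theorem. At a point of $U$, after trivializing the line bundles on $H$, we have
$$\beta(u,v)=\sum_{t\in H}\lambda_t\,u(t)v(t).$$
Let $V_1\subset H^0(N_1)$ and $V_2\subset H^0(N_2)$ be the two kernels of $\beta$.

For each $t\in H$, either all of $V_1$ or all of $V_2$ vanishes at $t$. Otherwise, increase $\lambda_t$ by $1$. Pairing with an element of $V_2$ that does not vanish at $t$ shows that the left kernel of the new form is $\{u\in V_1:u(t)=0\}\subsetneq V_1$, so the rank has gone up, which is impossible.

The pairs $(H,t)$ with $t\in H$ form a projective bundle over $C$, because $|N|$ has no base point. Hence the variety of triples $(H,\lambda,t)$, with $(H,\lambda)\in U$ and $t\in H$, is irreducible. The two alternatives above are closed conditions on it, since $V_1$ and $V_2$ form vector bundles over $U$. So one of them, say the first, holds for all triples. Then $V_1\subset H^0(N_1-H)=0$, and $\beta$ is non-degenerate.

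Choose bases $(u_i)$ of $H^0(N_1)$ and $(v_j)$ of $H^0(N_2)$. The Cauchy--Binet formula gives
$$
0\neq\det\beta=\sum_{\substack{0\leq F\leq H\\ \deg F=g-1}}\Big(\prod_{t\in F}\lambda_t\Big)\det\big(u_i(t)\big)_{t\in F}\,\det\big(v_j(t)\big)_{t\in F}.
$$
A non-zero term yields a divisor $F\in Z(N)$ that lies neither in $Z(N_1)$ nor in $Z(N_2)$, a contradiction.
\end{proof}

The next lemma, which plays the role of \cite[Lemma 4.5]{ACSM}, turns linear equivalences into equalities.

\begin{lemma}\label{lem:equal}
Let $A\neq B$ be divisors in $C_{g-1}$ with $h^0(A)=h^0(B)=1$ and $A+A'=B+B'$. If $A-B\sim s-r$, then $A-B=s-r$ as divisors, and $s$ is the only base point of $|A+B'|$.
\end{lemma}

\begin{proof}
We have $A+r\sim B+s$. If this class has $h^0=1$, the two divisors are equal. If not, Riemann--Roch shows that $A'-r$ and $B'-s$ are effective. They are equivalent and have $h^0=1$, so they are equal, and again $A-B=B'-A'=s-r$. In particular $s$ is determined by $A$ and $B$. As $A+B'\sim K+A-B$, the last claim follows from \eqref{eq:base}.
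\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Write $x=A-\kappa$ and $y=B-\kappa$ with $A,B\in C_{g-1}$, and let $\Km(L-\kappa)$ be a third point of the trisecant. By Lemma \ref{lem:gauss}, $\G(x)=\G(y)$, that is, $A+A'=B+B'$.

The divisors $\Delta_A,\Delta_B,\Delta_L$ are distinct members of a pencil, so $\Delta_A\cap\Delta_B=\Delta_A\cap\Delta_L$. Let $M$ be $A$ or $A'$. Taking preimages under the map $C_{g-1}\to\Delta_A$, $F\mapsto M-F$, we get
\begin{equation}\label{eq:Z}
Z(M+B)\cup Z(M+B')=Z(M+L)\cup Z(M+L').
\end{equation}
Since the three Kummer points are distinct, none of these four classes is canonical, and no class on the left is equivalent to one on the right. By Proposition \ref{prop:key}, each has a base point. So \eqref{eq:base} and Lemma \ref{lem:equal} give equalities of divisors
\begin{equation}\label{eq:pqrs}
A-B'=B-A'=p-q,\qquad A-B=B'-A'=s-r,
\end{equation}
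with $p\neq q$ and $r\neq s$. By the same lemma, the only base points of $|A+B|$, $|A+B'|$, $|A'+B|$ and $|A'+B'|$ are $p$, $s$, $r$ and $q$ respectively.

Next we show that these four points are distinct. As $|A+L|$ has a base point, we can write $A+L\sim K+a-b$, and then $A'+L'\sim K+b-a$. By \eqref{eq:base} and \eqref{eq:Z}, the irreducible variety $a+C_{g-2}$ lies in $Z(A+B)$ or in $Z(A+B')$, so $a\in\{p,s\}$. The same argument with $M=A'$ gives $b\in\{q,r\}$. If $p=s$ or $q=r$, the pair $(a,b)$ would be $(p,q)$ or $(s,r)$. This would give $L\sim B$ or $L\sim B'$, which is false. Thus $p\neq s$ and $q\neq r$. Exchanging $A$ and $B$ in \eqref{eq:pqrs} fixes $p,q$ and exchanges $r,s$, so also $p\neq r$ and $q\neq s$.

By \eqref{eq:pqrs}, $A-A'=p+s-q-r$. Hence there is an effective divisor $D$ such that
$$
A=D+p+s,\quad A'=D+q+r,\quad B=D+p+r,\quad B'=D+q+s .
$$
Lemma \ref{lem:mult} shows that $x$ and $y$ have multiplicity $\mu(K_0)$. Finally $h^0(D)=1$, because $D\leq A$, and so $K_0\in\B_3^*$ by Lemma \ref{lem:dim}.
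\end{proof}

\section{A remark about singular points of the theta divisor}\label{sec:rem}

This section is not needed for the proof of Theorem \ref{thm:main}. It shows that in the converse one cannot replace $\mu(K_0)$ by the largest multiplicity that happens to occur on $\Theta^{sm}$.

Let $C$ be a smooth curve of bidegree $(3,4)$ on $\PP^1\times\PP^1$. It has genus $6$. The two rulings $|F_1|$ and $|F_2|$ cut out its unique $\mathfrak g^1_3$ and a $\mathfrak g^1_4$, and the canonical system is cut out by $|2F_1+F_2|$. So $\B_3$ contains the surface
$$S=\{2D+E: D\in\mathfrak g^1_3,\ E\in\mathfrak g^1_4\}.$$
A component of $\B_3$ strictly containing $S$ would have a general member with $E$ reduced and $D\notin\mathfrak g^1_3$, hence with $h^0(D)=1$, and would then be a surface by Lemma \ref{lem:dim}. Therefore $S$ is a component of $\B_3^*$.

Let $K_0=2(d_1+d_2+d_3)+e_1+e_2+e_3+e_4$ be a general point of $S$, and put $A=2d_1+d_2+e_1+e_2$. A curve of $|2F_1+F_2|$ containing $A$ contains the line through $d_1,d_2$. The residual curve contains the line through $e_1,e_2$, and what remains is the line of $|F_1|$ through $d_1$. Thus $h^0(A)=h^0(K-A)=1$, and $\G^{-1}(K_0)$ is not empty.

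Suppose that a point of this fibre mapped to a trisecant of the theta divisor. By Lemma \ref{lem:gauss}, the line would contain a second point of $\Km(\Theta^{sm})$. Theorem \ref{thm:direct} would then give $h^0(d_1+d_2+d_3)=1$, which is false. So no point of the fibre lies on such a trisecant. The line $\ell$ of Theorem \ref{thm:exist} passes here through the images of three singular points of $\Theta$, a possibility raised at the end of \cite[Section 3]{ACSM}.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[ACS]{ACSM} R. Auffarth, G. Codogni and R. Salvati Manni, \emph{The Gauss map and secants of the Kummer variety}, Bull. London Math. Soc. 51 (2019), 489--500. We refer to the 2017 preprint, arXiv:1706.01870.

\bibitem[AR]{AR} R. Auffarth and S. Rahausen, \emph{A note on multisecants of the Kummer variety of a Jacobian}, arXiv:2502.07197.

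\bibitem[E]{E} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem[F]{F} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[K]{Kr} I. Krichever, \emph{Characterizing Jacobians via trisecants of the Kummer variety}, Ann. of Math. 172 (2010), 485--516.

\bibitem[L]{L} L. Lov\'asz, \emph{Singular spaces of matrices and their application in combinatorics}, Bol. Soc. Brasil. Mat. 20 (1989), 87--99.

\bibitem[M1]{Prym} D. Mumford, \emph{Prym varieties I}, in Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[M2]{M} D. Mumford, \emph{Curves and their Jacobians}, University of Michigan Press, 1975.

\bibitem[OPP]{OPP} W. Oxbury, C. Pauly and E. Previato, \emph{Subvarieties of $\mathcal{SU}_C(2)$ and $2\theta$-divisors in the Jacobian}, Trans. Amer. Math. Soc. 350 (1998), 3587--3614.

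\bibitem[Wei]{Weil} A. Weil, \emph{Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1957), 33--53.

\bibitem[Wel]{W} G. Welters, \emph{A criterion for Jacobi varieties}, Ann. of Math. 120 (1984), 497--504.

\end{thebibliography}

\end{document}
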